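# Exact particle separation and its reversal at finite filling in a non-Hermitian ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qin and Li found, for up to five hardcore bosons on a non-reciprocal ladder, that paired and unpaired particles gather at opposite edges. We prove this separation for arbitrary size and particle number in the limit of strong intracell hopping, and show that it is one of three phases. For any interaction strength we construct exact eigenstates in every energy cluster. At low filling all of them are separated, with a decay rate independent of the system size. At finite filling, pairs, vacancies and unpaired particles form three domains, whose order changes abruptly at explicit densities: in one new phase the pairs reverse direction, and in the other the unpaired particles do. When the interaction is also strong, the separation persists in the long-time dynamics of every Fock state whose unpaired particles share a leg.

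*Introduction.*— Non-reciprocal hopping drives the eigenstates of an open chain to one boundary, which is the non-Hermitian skin effect (NHSE) [1,2]. At finite density, exclusion turns this accumulation into a real-space Fermi surface [3,4]. Qin and Li [5] discovered that the direction can depend on occupation: in a ladder of hardcore bosons, pairs and unpaired particles go opposite ways. Their evidence is diagonalization with up to five particles on ten cells, second-order perturbation theory for one pair, and a two-cell solution. The dynamical separation they observed is transient.

Related effects have since been found in fragmented fermion chains [6], with two-body loss [7], in weakly coupled chains [8], in Bose–Fermi mixtures [9], and under occupancy constraints [10]. These studies concern few particles or short chains. Exact $\eta$-paired skin states are known in non-Hermitian Hubbard models [11], but there the profile of a pair is fixed by the same hopping ratio as that of one particle. To our knowledge, opposite accumulation of pairs and unpaired particles has not been established at finite density in the thermodynamic limit.

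In this paper we establish it for the ladder of Ref. [5] at strong intracell hopping, and find where it gives way to other orders. We use several known ideas: $\eta$-pairing and its survival under correlated hopping [12,13], the separation of charge positions from a frozen internal pattern [14], and diagonal similarity transformations in Fock space [15]. The weight that emerges is the Gibbs weight of the classical ABC model [16–18]. What is new is the family of exact non-reciprocal eigenstates carrying this weight, and the proofs that the weight controls both eigenstates and dynamics despite quantum interference.

*The ladder at strong intracell hopping.*— We consider $N$ hardcore bosons on $L$ cells with open boundaries and real couplings:

$$
H=\sum_{l=1}^{L-1}\sum_{\alpha=A,B}\big(J_\alpha^+c^\dagger_{\alpha,l+1}c_{\alpha,l}+J_\alpha^-c^\dagger_{\alpha,l}c_{\alpha,l+1}\big)+\sum_{l=1}^L\big[J_p(c^\dagger_{A,l}c_{B,l}+\text{h.c.})+Vn_{A,l}n_{B,l}\big].\tag{1}
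$$

A cell holds a vacancy ($0$), a pair ($D$), or a single particle ($S$). Their numbers are $N_0,N_D,N_S$, and $n=N_S+N_D\ge1$ counts the occupied cells. A single carries a pseudospin with basis $|\pm\rangle=(|A\rangle\pm|B\rangle)/\sqrt2$. The intracell hopping equals $J_p\Sigma$, where $\Sigma=N_+-N_-$. Define

$$
t^\pm=\tfrac12(J_A^\pm+J_B^\pm),\quad s^\pm=\tfrac12(J_A^\pm-J_B^\pm),\quad a=\ln\Big|\frac{t^+}{t^-}\Big|,\quad b=2\ln\Big|\frac{s^-}{s^+}\Big|.
$$

We assume $t^\pm,s^\pm\ne0$ and $a,b>0$. The hoppings of Ref. [5] give $t^+=-0.185$, $t^-=0.01$, $s^+=0.635$ and $s^-=1.23$, so $a\approx2.92$ and $b\approx1.32$.

As $J_p\to\infty$, only the terms conserving $\Sigma$ survive (Sec. S1). They give

$$
H_\infty=J_p\Sigma+VN_D+T+B+C,\tag{2}
$$

$$
T=\sum_{\text{bonds}}\sum_{\sigma=\pm}\Big[t^+\big(|0\sigma\rangle\langle\sigma0|+|\sigma D\rangle\langle D\sigma|\big)+t^-\big(|\sigma0\rangle\langle0\sigma|+|D\sigma\rangle\langle\sigma D|\big)\Big],
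$$

$$
B=\sum_{\text{bonds}}|\chi\rangle\big(s^+\langle D0|-s^-\langle0D|\big),\qquad C=\sum_{\text{bonds}}\big(s^-|D0\rangle-s^+|0D\rangle\big)\langle\chi| .
$$

Here $|\chi\rangle=|BA\rangle-|AB\rangle$ is the singlet of two adjacent singles. The operator $B$ breaks pairs and $C$ forms them, so $H_\infty$ does not conserve $N_D$.

*Exact occupation-dependent many-body NHSE.*— An occupation configuration is a word $c$ of length $L$ in the letters $0,S,D$. Let $x(c)=(x_1<\dots<x_{N_S})$ be the positions of its singles. Let $I_{XY}(c)$ count the positions $l<l'$ with $c_l=X$ and $c_{l'}=Y$. With $\rho=\sqrt{t^-/t^+}$ (either branch), $q=s^+/s^-$ and $\tau=t^+\rho$, put

$$
\Gamma(c)=\rho^{\,I_{S0}+I_{DS}}\;q^{\,I_{0D}}.\tag{3}
$$

For a set $K\subset\{1,\dots,L\}$ of $N_S$ modes $k_i$, put

$$
f_K(x)=\det\Big[\sqrt{\tfrac2{L+1}}\sin\tfrac{\pi k_ix_j}{L+1}\Big],\qquad \varepsilon_K=\sum_{k\in K}2\cos\tfrac{\pi k}{L+1}.
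$$

**Theorem 1.** *Fix any $L,N_S,N_D,V$ and $K$. Let $|\Sigma\rangle$ be the permutation-symmetric state of the $N_S$ pseudospins with $\Sigma\in\{-N_S,-N_S+2,\dots,N_S\}$. Then*

$$
|\Psi_K\rangle=\sum_c f_K(x(c))\,\Gamma(c)\,|c\rangle\otimes|\Sigma\rangle\tag{4}
$$

*is an eigenstate of $H_\infty$ with energy $J_p\Sigma+VN_D+\tau\varepsilon_K$.*

*Proof.* Symmetric pseudospins contain no singlet, so $C\Psi_K=0$.

An adjacent exchange $D0\to0D$ leaves $x$, $I_{S0}$ and $I_{DS}$ unchanged and multiplies $\Gamma$ by $q$. The two amplitudes for breaking the pair on that bond therefore cancel, since $s^+-s^-q=0$. Thus $B\Psi_K=0$.

Each $t^+$ move in $T$ lowers $I_{S0}+I_{DS}$ by one and preserves $I_{0D}$. Since $t^+\rho=t^-/\rho=\tau$, we have $\Gamma^{-1}T\Gamma=\tau T_0$. Here $T_0$ moves impenetrable singles by one cell with unit amplitude and preserves the order of the other letters. This is free-fermion hopping on ordered positions, so $T_0f_K=\varepsilon_Kf_K$. ∎

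Every cluster tabulated in Ref. [5] thus contains $\binom L{N_S}$ exact eigenstates. For one pair, Eq. (4) reduces to $\sum_lq^l|D_l\rangle$, which is localized on the left even at $V=0$.

Below, probabilities and averages $\langle\cdot\rangle$ refer to the word $c$ in the normalized right state. The quantity $I=I_{S0}+I_{0D}$ sums, over all occupied cells, the number of vacancies between that cell and its preferred edge.

**Theorem 2.** *Suppose $N_0\ge2N_D$ and $bN_0\ge2aN_S$. Put $g=\min(a,b)/2$ and $\gamma=g/4+\ln2-5\ln(1-e^{-g/8})$. Every state (4) satisfies*

$$
\langle e^{gI/2}\rangle\le e^{\gamma n^2}.\tag{5}
$$

*In particular, with probability at least $1-e^{\gamma n^2-gr/2}$, all pairs lie in the first $n+r$ cells and all singles lie in the last $n+r$ cells.*

The proof is in Sec. S2. The bound is independent of $L$, $V$ and $K$. Taking $r$ proportional to $L$ is not needed to reach finite density: Jensen's inequality gives $\langle I\rangle/n\le2\gamma n/g$, which is a small fraction of $L$ whenever $n/L$ is small.

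*Reversal of the separation at finite filling.*— Equation (3) gives $|\Gamma|^2=e^{-W}$, where

$$
W=aI_{S0}+bI_{0D}+aI_{DS}.
$$

Pairs prefer to lie left of vacancies, and vacancies left of singles. Singles, however, prefer to lie left of pairs, because exchanging $DS\to SD$ moves one boson to the right. These preferences form a cycle, as in the ABC model [16].

Every triple consisting of one $0$, one $S$ and one $D$ violates at least one preference. Counting triples gives

$$
N_DI_{S0}+N_SI_{0D}+N_0I_{DS}\ge N_0N_SN_D.\tag{6}
$$

Define $w_{S0}=aN_SN_0$, $w_{0D}=bN_0N_D$ and $w_{DS}=aN_DN_S$. By Eq. (6), the minimum of $W$ is the least of these three costs. It is attained by a word $c_*$ made of three blocks.

| Phase | Condition | $c_*$, left to right | Least cost |
|---|---|---|---|
| I | $N_0>N_D$ and $bN_0>aN_S$ | pairs, vacancies, singles | $w_{DS}$ |
| II | $aN_S>b\max(N_0,N_D)$ | vacancies, singles, pairs | $w_{0D}$ |
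| III | $N_D>N_0$ and $bN_D>aN_S$ | singles, pairs, vacancies | $w_{S0}$ |

Write $Y=W-W(c_*)\ge0$. In phase I, eliminating $I_{DS}$ with Eq. (6) gives

$$
Y\ge a\Big(1-\frac{N_D}{N_0}\Big)I_{S0}+\Big(b-\frac{aN_S}{N_0}\Big)I_{0D}.\tag{7}
$$

Equation (6) also gives $I_{SD}\le(N_DI_{S0}+N_SI_{0D})/N_0$. The other phases follow by cyclic relabeling. Hence, at fixed positive densities strictly inside a phase, the number of inversions of $c$ relative to $c_*$ is $O(Y)$.

If an end block of $c_*$ is occupied by $j$ wrong letters in $c$, there are at least $j^2$ inversions. The wrong letters in the middle block are at most as numerous as those in the two end blocks. The number $d(c)$ of cells in which $c$ differs from $c_*$ therefore obeys

$$
d(c)\le\text{const}\cdot\sqrt{Y(c)}.\tag{8}
$$

This classical argument does not yet determine the quantum state, since $|f_K|^2$ can vanish or be as small as $e^{-\text{const}\cdot L^2}$. An arithmetic bound (Sec. S3) shows that such interference is atypical.

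**Theorem 3.** *Let an overline denote the uniform average over $K$. In phases I and III, for every $L$, the states (4) satisfy*

$$
\overline{\langle Y\rangle}\le n\ln(2L+2).
$$

*In phase II, if $L+1$ is an odd prime, the same bound holds with the additional term $2\max(a,b)L\sqrt{N_S}$.*

By Eq. (8), the mean number of wrongly occupied cells is $O(\sqrt{L\ln L})$ in phases I and III, and $O(L^{3/4})$ in phase II. Markov's inequality then shows that, as $L\to\infty$, all but a vanishing fraction of the exact states have the three-block profile in the table. This holds for arbitrarily weak non-reciprocities $a,b>0$.

Phase I is the separation of Ref. [5]. In phase II the pairs jump to the right edge. For dilute pairs this happens once the fraction of singly occupied cells exceeds $b/(a+b)$, about $0.31$ for the hoppings quoted above. In phase III the singles occupy the left edge, opposite to the one-particle NHSE. The I–III boundary is $N_0=N_D$, which is exactly half filling, $N=L$.

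*Long-time separation of paired and unpaired particles.*— We now also let $V\to\infty$, keeping $s^\pm$ and $Vt^\pm$ fixed, and measure time by $u=t/V$. Singles and pairs then move on the same time scale, as they do in Ref. [5], where $|t^+|=0.185$ and $2(s^-)^2/V\approx0.15$ at $V=20$. For symmetric pseudospins the occupation probabilities converge, uniformly on bounded intervals of $u$, to those generated by

$$
H_{\rm eff}=VT+CB\tag{9}
$$

(Sec. S1). This Hamiltonian is interacting. The next theorem allows initial states outside the span of the states (4).

**Theorem 4.** *Start from any Fock state whose singles all lie on the same leg. Evolve it with $H_{\rm eff}$ and normalize.*

*(a) If $t^+t^->0$ or $N_S=0$, then for every $L$ and every filling,*

$$
\lim_{U\to\infty}\frac1U\int_0^U\langle Y\rangle_u\,du\le2n\ln(2L+2).\tag{10}
$$

*(b) If $t^+t^-<0$ and $N_S\ge1$, the occupation probabilities converge exponentially in time to those of $\Psi_F$, where $F=\{1,\dots,N_S\}$.*

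The proof is in Sec. S4. In case (a), the dynamics realizes all three phases, with $O(\sqrt{L\ln L})$ wrongly occupied cells on time average and no restriction on $L$. In case (b), which has the signs of Ref. [5], the steady state obeys Theorem 2 at low filling. The theorem covers all four initial states used in the main text of Ref. [5].

*Summary and conclusions.*— At strong intracell hopping, occupation-dependent separation holds exactly for arbitrary particle number and extends to finite density. It is one of three cyclic orders, so the filling alone can reverse the skin direction of either species. With strong interaction it also governs the long-time dynamics.

The scope of these results is as follows.

- The coupling limits are taken at fixed $L$, before $L$ or $u$ grows. We prove no error bound uniform in $L$ at finite $J_p$, and do not claim that the quoted threshold is accurate at $J_p=20$.
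- At fixed finite couplings, a much later takeover by other clusters, as seen in Ref. [5], is not excluded.
- The states (4) are a subset of the spectrum, and Theorem 3 concerns this particular basis when energies are degenerate.
- Equation (10) gives no rate of convergence for the time average.

---

# Supplementary Materials

## S1. Strong-coupling limits

We use finite-dimensional perturbation theory [19, Ch. II]. Let $X$ be Hermitian with spectral projectors $P_x$. For large $\Lambda$, the matrix $\Lambda X+Z_0+Z_1/\Lambda$ is conjugate, through a matrix $1+O(1/\Lambda)$, to a block-diagonal matrix with blocks

$$
\Lambda x+P_xZ_0P_x+\frac1\Lambda\Big(P_xZ_1P_x+\sum_{x'\ne x}\frac{P_xZ_0P_{x'}Z_0P_x}{x-x'}\Big)+O(\Lambda^{-2}).\tag{S1}
$$

**Large $J_p$.** The rightward hopping on one bond acts as

$$
|A0\rangle\to J_A^+|0A\rangle,\quad|B0\rangle\to J_B^+|0B\rangle,\quad|DA\rangle\to J_B^+|AD\rangle,\quad|DB\rangle\to J_A^+|BD\rangle,
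$$

$$
|D0\rangle\to J_A^+|BA\rangle+J_B^+|AB\rangle,\quad|AB\rangle\to J_A^+|0D\rangle,\quad|BA\rangle\to J_B^+|0D\rangle .
$$

Insert $J_A^+=t^++s^+$ and $J_B^+=t^+-s^+$. In the first line, the $t^+$ part preserves the pseudospin, while the $s^+$ part flips $|\pm\rangle$. In the second line, the $s^+$ part involves $|\chi\rangle=|{+-}\rangle-|{-+}\rangle$, which has $\Sigma=0$. The $t^+$ part involves $|{++}\rangle-|{--}\rangle$ and changes $\Sigma$ by $\pm2$. Leftward hopping is the mirror image, under which $\chi\to-\chi$.

The $\Sigma$-conserving part is therefore Eq. (2). Equation (S1) with $X=\Sigma$ gives $e^{-iHt}-e^{-iH_\infty t}=O(1/J_p)$ for bounded $t$. It also shows that an eigenvector of $H_\infty$ whose eigenvalue is simple in its $\Sigma$ sector lies within $O(1/J_p)$ of an eigenvector of $H$.

**Large $V$.** The term $J_p\Sigma$ commutes with the rest of $H_\infty$ and does not affect occupation probabilities, so we drop it. Apply Eq. (S1) with $X=N_D$, $Z_0=B+C$ and $Z_1=VT$. The blocks are

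$$
VN_D+(VT+CB-BC)/V+O(V^{-2}).
$$

On symmetric pseudospins $C=0$, and this sector is invariant under $T$ and, as shown next, under $CB$. At time $t=Vu$ this gives Eq. (9), with error $O(1/V)$ for bounded $u$.

**Structure of $H_{\rm eff}$.** Deleting the singles from $c$ leaves a *pattern* of $M=N_0+N_D$ letters. The positions $x$ are equivalent to the numbers of singles in the gaps $0,\dots,M$ of this pattern. For $1\le j\le M-1$, define two operators:

- $e_j=1-\text{swap}_{j,j+1}\ge0$ acts on patterns.
- $G_j$ acts on positions. It vanishes unless gap $j$ is empty. There it equals $2$ minus the sum of the two moves that transfer one single between gaps $j-1$ and $j+1$.

On configurations with gap $j$ empty, $G_j$ is a direct sum of matrices $2-(\text{adjacency matrix of a path})$, so it is positive definite there. We claim that, on symmetric pseudospins,

$$
\Gamma^{-1}CB\,\Gamma=s^+s^-Q,\qquad Q=\sum_{j=1}^{M-1}G_j\otimes e_j\ge0.\tag{S2}
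$$

By linearity it suffices to put all singles in the same pseudospin state $\xi$. The operator $B$ replaces adjacent pattern letters $j,j+1$ by a singlet. Then $C$ can act on that bond, with factor $\langle\chi|\chi\rangle=2$, or on an overlapping bond, with

$$
\langle\chi|_{23}(\chi_{12}\otimes\xi_3)=-\xi_1,\qquad\langle\chi|_{12}(\xi_1\otimes\chi_{23})=-\xi_3.
$$

All other bonds give zero. This produces $G_j$ and preserves $\xi$.

Finally, $\Gamma$ is unchanged by $D0S\leftrightarrow SD0$ and is multiplied by $q$ under $D0\to0D$. Conjugation by $\Gamma$ therefore turns the pattern factor into $s^+s^-(|D0\rangle-|0D\rangle)(\langle D0|-\langle0D|)=s^+s^-e_j$. This proves Eq. (S2).

Consequently

$$
H_{\rm eff}=\Gamma h\Gamma^{-1},\qquad h=\tilde\tau T_0+\kappa Q,\qquad\tilde\tau=V\tau,\quad\kappa=s^+s^-,\tag{S3}
$$

where $T_0$ and $Q$ are symmetric integer matrices. Define the unit vectors

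$$
\phi_K(c)=f_K(x(c))\Big/\sqrt{\tbinom M{N_D}}.
$$

They satisfy $T_0\phi_K=\varepsilon_K\phi_K$ and $Q\phi_K=0$, and $\Psi_K\propto\Gamma\phi_K$.

**Continuation to finite $J_p$.** Suppose $\Sigma=N_S$ and $\varepsilon_K$ is nondegenerate among the mode sets of size $N_S$. In this $\Sigma$ sector, the block with $N_D$ pairs is fully polarized. At fixed $t^\pm$ and large $V$, Eqs. (S1) and (S2) split the level $\tau\varepsilon_K$ through

$$
(\kappa/V)\sum_j\langle f_K|G_j|f_K\rangle\, e_j.
$$

All coefficients $\langle f_K|G_j|f_K\rangle$ are positive, since $f_K$ is nonzero when all singles are packed at an edge (Sec. S2). The kernel is then spanned by the uniform pattern, so the eigenvalue in Theorem 1 is simple for large $V$.

The derivative of the characteristic polynomial at this eigenvalue is a polynomial in $V$. The eigenvalue is therefore simple for all but finitely many $V$. For those $V$, the ladder (1) has a true eigenstate within $O(1/J_p)$ of $\Psi_K$.

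## S2. Localization of every exact state: proof of Theorem 2

Let $x_*=x(c_*)$ place all singles at the right edge. Let $\lambda_j$ count the non-singles to the right of the $j$th single. Then $\lambda$ is a partition, and

$$
|\lambda|=I_{S0}+I_{SD}\le I+N_SN_D.
$$

Reflect $x\to L+1-x$. The determinant $f_K(x_*)$ becomes, up to a constant, the Weyl denominator

$$
\prod_i\sin\theta_i\prod_{i<j}(\cos\theta_i-\cos\theta_j),\qquad\theta_i=\frac{\pi k_i}{L+1},
$$

which is nonzero. By Weyl's character formula, $f_K(x)/f_K(x_*)$ is the character of the irreducible $Sp(2N_S)$ representation $\lambda$, evaluated at the unitary element with eigenvalues $e^{\pm i\theta_i}$. That representation embeds in $\bigotimes_j\mathrm{Sym}^{\lambda_j}\mathbb C^{2N_S}$ [20, §§17.3, 24.2]. A character of a unitary element is bounded by the dimension. Hence, for $0<z<1$,

$$
\Big|\frac{f_K(x)}{f_K(x_*)}\Big|\le\prod_j\binom{\lambda_j+2N_S-1}{\lambda_j}\le z^{-|\lambda|}(1-z)^{-2N_S^2}.
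$$

The hypotheses and Eq. (7) give $Y\ge gI$. With $z=e^{-g/8}$, the probability of a word therefore satisfies

$$
P(c)\le\Big|\frac{\Psi_K(c)}{\Psi_K(c_*)}\Big|^2\le e^{gn^2/4}(1-z)^{-4n^2}e^{-3gI/4}.
$$

A word is determined by the order of its $n$ occupied cells, together with the number of vacancies to the right of each single and to the left of each pair. These numbers sum to $I$. Thus

$$
\sum_ce^{-gI/4}\le2^n(1-e^{-g/4})^{-n}\le2^n(1-z)^{-n}.
$$

Combining the last two displays proves Eq. (5). A particle outside its stated window forces $I>r$, so Markov's inequality gives the final assertion. ∎

## S3. Finite filling: proof of Theorem 3

**One amplitude suffices.** For any unit vector $\phi$, the state $\Gamma\phi$ has probabilities $P(c)=|\phi(c)|^2e^{-Y(c)}/Z$, where $Z$ normalizes them. Since $\langle e^Y\rangle=1/Z$, Jensen's inequality gives, for every word $c$,

$$
\langle Y\rangle\le-\ln Z\le Y(c)-\ln|\phi(c)|^2.\tag{S4}
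$$

**An arithmetic lower bound.** Let $\zeta=e^{i\pi/(L+1)}$ and let $m$ be a unit modulo $2L+2$. For each mode $k$ there is a unique $k'\in\{1,\dots,L\}$ with $mk\equiv\pm k'\pmod{2L+2}$. This defines a group action $K\mapsto mK$.

The number

$$
\Delta_K(x)=\det[\zeta^{k_ix_j}-\zeta^{-k_ix_j}]
$$

is an algebraic integer, with $|\Delta_K|^2=(2L+2)^{N_S}f_K^2$. The automorphism $\zeta\mapsto\zeta^m$ sends it to $\pm\Delta_{mK}(x)$, with a sign independent of $x$. A nonzero algebraic integer has norm of modulus at least one. Using also $\binom M{N_D}\le L^{N_D}$, we obtain

$$
\phi_K(c)\ne0\quad\Longrightarrow\quad\operatorname{mean}_m\big[-\ln\phi_{mK}(c)^2\big]\le n\ln(2L+2).\tag{S5}
$$

**Phases I and III.** In $c_*$ the singles are packed against an edge, so $\phi_K(c_*)\ne0$ for all $K$ by Sec. S2. Apply Eq. (S4) with $c=c_*$, and average with Eq. (S5) over each orbit of mode sets. This proves the first assertion.

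**Phase II.** Now the singles lie in the interior and $\phi_K(c_*)$ may vanish. Let $p=L+1$ be an odd prime. Suppose $K$ has $n_e$ even and $n_o$ odd elements, and put $r=\min(n_e,n_o)$ and $\delta=|n_e-n_o|$.

We claim that the sine matrix on any $r$ even modes, $r$ odd modes and $2r$ consecutive cells is nonsingular. The argument adapts the reduction modulo $p$ used for Chebotarev's theorem [21].

Write an even mode as $2\nu$ and an odd mode as $p-2\nu$, where $1\le\nu\le(p-1)/2$. Up to nonzero row factors, the rows are $U_x(y_\nu)$ and $(-1)^xU_x(y_\nu)$ respectively. Here $y_\nu=2\cos(2\pi\nu/p)$, and $U_x$ is the integer polynomial with $U_x(2\cos\theta)=\sin x\theta/\sin\theta$.

Take divided differences within each of the two groups of rows. The entries then lie in $\mathbb Z[\omega]$, with $\omega=e^{2\pi i/p}$. Reduce modulo $1-\omega$, which maps this ring onto $\mathbb F_p$ and every $y_\nu$ to $2$. The rows become $\beta_j(x)$ and $(-1)^x\beta_j(x)$ for $0\le j<r$, where

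$$
\beta_j(x)=\frac{U_x^{(j)}(2)}{j!}=\frac{x(x^2-1)\cdots(x^2-j^2)}{(2j+1)!},\qquad2j+1<p.
$$

Adding and subtracting rows separates the even cells from the odd cells. Each of the two blocks has determinant equal to a nonzero constant times $\prod x$ times a Vandermonde determinant in $x^2$. Distinct cells of equal parity have distinct squares modulo $p$, because $x+x'=p$ requires opposite parities. This proves the claim.

Choose the $2r$ cells inside the block of singles in $c_*$. The full $N_S\times L$ sine matrix has rank $N_S$, so these columns extend to a basis by adding $\delta$ more. Hence some word $c$ with $\phi_K(c)\ne0$ differs from $c_*$ by at most $\delta$ transpositions. Each transposition changes $W$ by at most $2\max(a,b)L$.

Both $\delta$ and the condition $\phi_K(c)\ne0$ are constant along an orbit, so the same $c$ serves the whole orbit. For uniform $K$, the difference $n_e-n_o$ has mean zero and variance at most $N_S$, so $\overline\delta\le\sqrt{N_S}$. Equations (S4) and (S5) complete the proof. ∎

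## S4. Long-time dynamics: proof of Theorem 4

Since $\Gamma$ is diagonal, the evolved state is proportional to $\Gamma e^{-ihu}|c_0\rangle$, where $c_0$ is the initial word.

By the Perron–Frobenius theorem, the largest eigenvalue of $T_0$ on positions is simple. Its eigenvector $f_F$, with $F=\{1,\dots,N_S\}$, has a fixed nonzero sign. The smallest eigenvalue belongs to $F'=L+1-F$ and is also simple. Moreover $|f_{mF'}|=|f_{mF}|$ pointwise for every unit $m$, because $m$ is odd.

**Lemma.** *For real $\alpha\ne0$ and $\beta>0$, the matrix $\alpha T_0+\beta Q$ has a unique ground state, which is $\phi_F$ or $\phi_{F'}$.*

*Proof.* One of these two vectors minimizes both terms, so every ground state does. A ground state therefore has the form $f\otimes v$, with $f=f_F$ or $f_{F'}$, and is annihilated by $Q$. Since $\langle f|G_j|f\rangle>0$, Eq. (S2) forces $e_jv=0$ for all $j$. Thus $v$ is uniform. ∎

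### Case (a)

Here $h$ is real symmetric. If $N_S=0$, then $T_0=0$ and we may set $\tilde\tau=1$.

*Step 1: each $\tilde\tau\varepsilon_{mF}$, or its mirror, is an arithmetically extreme eigenvalue.* Fix a unit $m$. Choose a field automorphism $\sigma$ of $\mathbb C$ with $\sigma^{-1}(\zeta)=\zeta^m$. Since $T_0$ and $Q$ have integer entries,

$$
\sigma(h)=\sigma(\tilde\tau)T_0+\sigma(\kappa)Q,
$$

and both coefficients are nonzero. Choose $w\in\mathbb C$ with $\operatorname{Re}w\sigma(\kappa)>0$ and $\operatorname{Re}w\sigma(\tilde\tau)\ne0$.

By the Lemma, the Hermitian part of $w\sigma(h)$ has a unique ground state $\phi_{F_m}$, with $F_m\in\{F,F'\}$. This vector is also an eigenvector of $\sigma(h)$. For any other eigenvector, the real part of $w$ times its eigenvalue is an expectation of that Hermitian part, and so is strictly larger.

Apply $\sigma^{-1}$ to these eigenvalues and eigenvectors. We find that $E_m=\tilde\tau\varepsilon_{mF_m}$ is a simple eigenvalue of $h$, with eigenvector $\phi_{mF_m}$. It is the unique minimizer, on the spectrum of $h$, of the additive function $\ell(E)=\operatorname{Re}w\sigma(E)$.

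*Step 2: passage to a torus.* The eigenvalues of $h$ generate a free abelian subgroup of $\mathbb R$. Take a basis $\boldsymbol\omega=(\omega_1,\dots,\omega_R)$ and write $E=\mathbf n_E\cdot\boldsymbol\omega$ with $\mathbf n_E\in\mathbb Z^R$. With $P_E$ the spectral projectors of $h$, define

$$
\phi_{\boldsymbol\vartheta}=\sum_Ee^{i\mathbf n_E\cdot\boldsymbol\vartheta}P_E|c_0\rangle .
$$

This is a unit vector for every $\boldsymbol\vartheta$, and it equals $e^{-ihu}|c_0\rangle$ at $\boldsymbol\vartheta=-u\boldsymbol\omega$. The average $\langle Y\rangle$ in $\Gamma\phi_{\boldsymbol\vartheta}$ is continuous on the torus. By the Kronecker–Weyl theorem, its time average exists and equals its torus average. By Eq. (S4), this is at most the torus average of $-\ln|\phi_{\boldsymbol\vartheta}(c_*)|^2$.

*Step 3: the extreme coefficient bounds this average.* This is the vertex bound for the Mahler measure [22], whose short proof we include. Approximate $\ell$ by a rational functional and clear denominators. This gives $\mathbf k\in\mathbb Z^R$ such that $\mathbf k\cdot\mathbf n_E$ is uniquely minimized at $E_m$.

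Along each circle $\boldsymbol\vartheta+y\mathbf k$, the amplitude at $c_*$ is a power of $e^{iy}$ times a polynomial in $e^{iy}$. The constant term of this polynomial has modulus

$$
|\langle c_*|P_{E_m}|c_0\rangle|=|\phi_{mF}(c_*)\,\phi_{mF}(c_0)|.
$$

By Jensen's formula, the mean logarithm of the amplitude's modulus on the circle is at least the logarithm of this number. Averaging over $\boldsymbol\vartheta$ gives, for every $m$,

$$
\lim_{U\to\infty}\frac1U\int_0^U\langle Y\rangle_u\,du\le-\ln\phi_{mF}(c_*)^2-\ln\phi_{mF}(c_0)^2.
$$

Since $\phi_F$ vanishes nowhere, Eq. (S5) applies to both terms. Averaging over $m$ proves Eq. (10). ∎

### Case (b)

Choose the branch of $\rho$ so that $\tilde\tau=i|\tilde\tau|$. For a unit eigenvector $\psi$ of $h$,

$$
\operatorname{Im}E=|\tilde\tau|\langle\psi|T_0|\psi\rangle\le|\tilde\tau|\varepsilon_F.
$$

Equality requires $\psi=f_F\otimes v$, and then $Q\psi=\mu\psi$ for some $\mu$. We show that $\mu=0$. This is immediate if $M\le1$, since then $Q=0$.

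Set $e_j=0$ for $j\notin\{1,\dots,M-1\}$. Evaluate $Q\psi=\mu\psi$ at the position configuration with all singles in gap $j$. By the definition of the $G_i$,

$$
\eta:=\Big(2\sum_ie_i-\mu\Big)v=\big(2e_j+r_je_{j+1}+r_j'e_{j-1}\big)v,\qquad j=0,\dots,M.
$$

The coefficients $r_j,r_j'$ are ratios of values of $f_F$, and so are positive. If $M=2$, the equation for $j=1$ gives $\mu=0$ directly.

For $M\ge3$, induction on $j$ shows that every $e_jv$ is a multiple of $\eta$. If $\mu\ne0$, the definition of $\eta$ then makes $v$ a multiple of $\eta$ as well. Thus $v$ is a common eigenvector of all adjacent swaps. These swaps are conjugate to one another, so $v$ is totally symmetric or totally antisymmetric. The first possibility gives $\mu=0$, a contradiction. The second is impossible for three or more letters taking two values.

Hence $\mu=0$, and the argument of the Lemma gives $\psi\propto\phi_F$. Because $h$ is symmetric and $\phi_F$ is real, the orthogonal complement of $\phi_F$ is invariant under $h$. All eigenvalues on that complement have strictly smaller imaginary part. Finally, $\phi_F(c_0)\ne0$. The normalized state therefore converges exponentially, up to a phase, to $\Gamma\phi_F/\|\Gamma\phi_F\|$. ∎
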